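# Subtrees of arbitrary graphs: local limits, approximate counting and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exponential growth rate of the number of subtrees converges along every Benjamini–Schramm convergent sequence of connected graphs of bounded average degree. We also give a fully polynomial randomized approximation scheme (FPRAS) for the number of subtrees of an arbitrary graph. Both results hold when a subtree with $k$ vertices has weight $\lambda^k$ with $\lambda\ge1$. For every $\lambda\in(0,1)$, convergence fails and approximation is NP-hard. The main tool is a Lee–Yang type theorem for subtrees that needs no bound on the degrees.

## 1. Introduction

A *subtree* of a finite simple graph $G$ is a subgraph that is a tree. It need not be spanning or induced. Write $|T|$ for the number of vertices of $T$, and put
$$\Phi_G(\lambda)=\sum_T\lambda^{|T|},\qquad \Phi_{G,r}(\lambda)=\sum_{T\ni r}\lambda^{|T|}.$$
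Thus $\Phi_G(1)$ is the number of subtrees.

**Previous results.**

- *Limits.* Lyons [17] proved that the normalized logarithm of the number of spanning trees converges along Benjamini–Schramm convergent sequences of connected graphs of bounded average degree. Cambie, Wagner and Wang [5] proved the analogue for $\Phi_G(1)$ when the graphs are themselves trees.
- *Algorithms.* Jerrum [14] proved that counting subtrees exactly is #P-complete. Fredes and Marckert [13] survey the sampling problem and construct Markov chains for it. We know of no earlier polynomial-time approximation scheme, even for graphs of bounded degree.
- *Zeros.* For trees, Brown and Mol [4] showed that the zeros of $\Phi_G$ have modulus at most $1+\sqrt[3]3$, and Jin, Ma and Wang [15] refined this in terms of the order. Wagner and Wang [19] treated graphs of linear minimum degree.

We prove the following.

**Theorem 1.** Let $(G_n)$ be a Benjamini–Schramm convergent sequence of connected graphs with bounded average degree and $|G_n|\to\infty$. For every $\lambda\ge1$, the limit
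$$F(\lambda)=\lim_{n\to\infty}\frac{\log\Phi_{G_n}(\lambda)}{|G_n|}$$
exists and depends only on the Benjamini–Schramm limit. The function $F$ is real-analytic on $(1,\infty)$. For $\lambda>1$, the expected proportion of vertices in a $\lambda$-weighted random subtree tends to $\lambda F'(\lambda)$.

**Theorem 2.** For every rational $\lambda\ge1$ there is an FPRAS for $\Phi_G(\lambda)$ on all graphs $G$. A $\lambda$-weighted subtree can be sampled within total variation distance $\delta$ in time polynomial in $|G|$ and $1/\delta$.

**Theorem 3.** For every $\lambda\in(0,1)$, the convergence in Theorem 1 fails for some sequence of bounded degree. For rational $\lambda\in(0,1)$, approximating $\Phi_G(\lambda)$ within a factor of $2$ is NP-hard.

So the uniform random subtree lies exactly at the threshold. Theorems 1 and 2 rest on a multivariate form of the next result.

**Theorem 4.** Let $G$ be connected and $r\in V(G)$. Then $\Phi_{G,r}(\lambda)\neq0$ whenever
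$$|\lambda|>1\quad\text{and}\quad|\arg\lambda|\le\tfrac15\bigl(1-1/|\lambda|\bigr),$$
and whenever $|\lambda|\ge2$. All zeros of $\Phi_G$ satisfy $|\lambda|<3$.

We also obtain the analogue of McKay's formula [18] for spanning trees.

**Corollary 5.** If the $G_n$ are connected and $d$-regular, $d\ge3$, with girth tending to infinity, then for $\lambda\ge1$
$$\Phi_{G_n}(\lambda)^{1/|G_n|}\longrightarrow \lambda\,(d-1)^{d-1}\Bigl(d(d-2)-\tfrac2\lambda\bigl(\tfrac{d-2}{d-1}\bigr)^{d-1}\Bigr)^{1-d/2}.$$

At $\lambda=1$ the subtree density need not converge, although it does for trees without long paths [5]. We do not extend that particular statement to general graphs.

## 2. Zero-freeness

A *network* is a finite multigraph $G$ with a nonempty set $R$ of *terminals*, complex edge weights $w_e$, and complex *activities* $y_v$ for $v\notin R$. Loops are discarded. Define
$$Z(G)=\sum_{T\supseteq R}\ \prod_{e\in T}w_e\prod_{v\notin T}y_v,$$
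where $T$ runs over subtrees. For $R=\{r\}$, $w\equiv1$ and $y\equiv1/\lambda$, this equals $\lambda^{-|G|}\Phi_{G,r}(\lambda)$.

If two terminals lie in different components, then $Z=0$. A component $K$ without terminals contributes the factor $y^K=\prod_{v\in K}y_v$. Writing $G^u$ for the network in which $u$ is made a terminal, we have
$$Z(G)=Z(G^u)+y_uZ(G-u).\tag{1}$$

Suppose that $e$ joins a terminal to a vertex $u$, and the component $K$ of $u$ in $G-e$ has no terminal. We call $K$ a *branch*. If $y^K\ne0$, then
$$Z(G)=Q(K)\,Z(G-e),\qquad Q(K)=1+w_eZ(K^u)/y^K.\tag{2}$$

Fix $\rho\in(0,1)$, and put $\varepsilon=1-\rho$ and $\theta_e=|\arg w_e|$. A weight $w$ is *tame* if $1\le|w|\le2$ and $|\arg w|\le\varepsilon/5$. A network is *good* if:

- **(G1)** edges between two terminals have $\operatorname{Re}w_e>0$;
- **(G2)** all other edges have tame weights;
- **(G3)** every nonterminal $v$ has $y_v\ne0$, $|\arg y_v|\le\varepsilon/5$ and $|y_v|\exp\bigl(10\sum_{e\ni v}\theta_e^2\bigr)\le\rho$.

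Deleting edges or nonterminals, or making a vertex a terminal, preserves goodness.

**Theorem 6.** Every connected good network has $Z(G)\neq0$.

The proof turns nonterminals into terminals along a path, deleting side edges one at a time. This telescoping is in the spirit of Weitz [20]. The path is then absorbed by the following lemma.

Put $\sigma(w)=(2\operatorname{Re}w-1)/|w|^2$. Then $\sigma(w)\ge1/2$ for tame $w$, and $\sigma(w)>-1/2$ when $\operatorname{Re}w>9/20$.

**Lemma 7 (series reduction).** Let $u_0\dots u_k$, $k\ge2$, be a path with edge weights $w_1,\dots,w_k$. Suppose that its ends are terminals, possibly equal, and its interior vertices are nonterminals of degree $2$ with activities $|y_i|\le\rho$. Suppose also that $w_2,\dots,w_{k-1}$ are tame and $\sigma(w_1)+\sigma(w_k)>0$.

Then the path can be replaced by one edge whose weight has positive real part, at the cost of a nonzero factor in $Z$. The weight and the factor depend only on the path.

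*Proof.* A subtree containing $R$ either contains the whole path, with weight $a=\prod w_i$, or omits one interval of its edges. Let $b$ be the total weight of the latter possibilities. It suffices to show that $\operatorname{Re}(b/a)>0$, since then the weight $a/b$ and the factor $b$ work.

Put $z_i=1/w_i$. Grouping by the first omitted edge gives $b/a=\sum_i c_i$, where
$$c_k=z_k,\qquad c_i=z_i(1+y_ic_{i+1}).$$
Since $\sigma(w_i)=2\operatorname{Re}z_i-|z_i|^2$,
$$2\operatorname{Re}c_k\ge\sigma(w_k)+\rho^2|c_k|^2,\qquad 2\operatorname{Re}c_1\ge\sigma(w_1)-\rho^2|c_2|^2 .$$

For $1<i<k$, put $x=1+y_ic_{i+1}$ and $\theta=|\arg w_i|$. From $|x-1|\le\rho|c_{i+1}|$ we get
$$2\operatorname{Re}x\ge1+|x|^2-\rho^2|c_{i+1}|^2.$$
Rotating $x$ by $\theta$ lowers the left side by at most $2\theta|x|\le1+\theta^2|x|^2$. As $\theta^2\le1-\rho^2$ and $|z_i|\le1$, it follows that
$$2\operatorname{Re}c_i\ge\rho^2|z_i|\bigl(|x|^2-|c_{i+1}|^2\bigr)\ge\rho^2\bigl(|c_i|^2-|c_{i+1}|^2\bigr).$$
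Summing gives $2\operatorname{Re}(b/a)\ge\sigma(w_1)+\sigma(w_k)>0$. ∎

We need one more elementary fact. If $A+xB\neq0$ whenever $\operatorname{Re}x>9/20$, and $w$ is tame with $\theta=|\arg w|$, then
$$|A+wB|\ge e^{-10\theta^2}|A|.\tag{3}$$
This is trivial if $B=0$. Otherwise $\zeta=-A/B$ has $\operatorname{Re}\zeta\le9/20$, so
$$|w-\zeta|^2\ge|\zeta|^2+\tfrac1{10}|w|^2-2\theta|w||\zeta|\ge(1-10\theta^2)|\zeta|^2\ge e^{-20\theta^2}|\zeta|^2.$$

**Proof of Theorem 6.** An *ear network* is a connected network with a path $P=u_0\dots u_k$, $k\ge1$, such that:

- $u_0$ is the only terminal on $P$, and $u_1,\dots,u_{k-1}$ have degree $2$;
- $G-E(P)$ contains a path from $u_k$ to a terminal;
- the network is good, with two exceptions. The first edge of $P$ need only satisfy $\operatorname{Re}w>9/20$, and is omitted from the sum in (G3). The vertices $u_1,\dots,u_{k-1}$ need only satisfy $|y|\le\rho$.

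Its *size* is the number of nonterminals other than $u_1,\dots,u_{k-1}$. We prove four statements, in the order listed, by induction on $q$.

- **(B$_q$)** In a good network, every branch with $|K|\le q$ has $|Q(K)|\ge\min\{1/\varepsilon,\,1+|K|/2\}$.
- **(E$_q$)** Ear networks of size at most $q$ have $Z\neq0$.
- **(Z$_q$)** Connected good networks with at most $q$ nonterminals have $Z\ne0$.
- **(D$_q$)** In a good network with at most $q$ nonterminals, every edge $e$ of tame weight incident with a terminal satisfies $|Z(G)|\ge e^{-10\theta_e^2}|Z(G-e)|$.

Statements (B$_0$) and (E$_0$) are vacuous. Statement (Z$_0$) is the half-plane property of spanning trees (see [11]): $Z$ is the determinant of the reduced Laplacian $L$, and $\operatorname{Re}(x^*Lx)>0$ for $x\ne0$. The proof of (D$_q$) below includes $q=0$.

*Proof of (B$_q$).* Suppose first that $|K|\le2/\varepsilon$. Then $Q(K)-1$ is a sum of at least $|K|$ terms, one for each subtree of $K$ containing $u$. Each term has modulus at least $1$ and argument at most $2|K|\varepsilon/5<\pi/3$ in absolute value. Hence $\operatorname{Re}Q(K)\ge1+|K|/2$.

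In general, let $K_i$ be the components of $K-u$. In $K^u$, delete edges at $u$ until exactly one edge to each $K_i$ remains. By (D$_{q-1}$), (2) and (G3),
$$|Q(K)-1|\ge\rho^{-1}\prod_i|Q(K_i)|.\tag{4}$$
If $|K|>2/\varepsilon$, then by (B$_{q-1}$) the product is at least $\min\{1/\varepsilon,1+(|K|-1)/2\}=1/\varepsilon$. Therefore $|Q(K)|\ge1/(\rho\varepsilon)-1\ge1/\varepsilon$.

*Proof of (E$_q$).* Put $u=u_k$. Let $f=uu'$ be the first edge of a path from $u$ to a terminal in $G-E(P)$. Obtain $H$ by deleting all edges at $u$ except $f$ and the last edge of $P$.

After reducing $P$ by Lemma 7 (unnecessary if $k=1$), the network $G^u$ is connected and good, with at most $q-1$ nonterminals. So (Z$_{q-1}$), (D$_{q-1}$) and (G3) give
$$Z(G^u)\neq0,\qquad |Z(G^u)|\ge\frac{|y_u|}{\rho}\,|Z(H^u)|.\tag{5}$$
By (1) we may assume that $Z(G-u)\ne0$. Then all terminals lie in one component of $H$. This component contains $P$, and the other components contribute nonzero factors.

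Give $u$ an arbitrary activity $\xi$ with $|\xi|\le\rho$. If $u'$ is a terminal, Lemma 7 applied to $P+f$ turns this component into a network covered by (Z$_{q-1}$). Otherwise it is an ear network of size at most $q-1$, with path $P+f$. In both cases
$$Z(H^u)+\xi Z(G-u)\ne0\qquad(|\xi|\le\rho).$$
Thus $|Z(H^u)|>\rho|Z(G-u)|$. Now (5) and (1) give $Z(G)\neq0$.

*Proof of (Z$_q$).* Choose an edge from a terminal to a nonterminal. If it cuts off a branch $K$, then $Z(G)=Q(K)y^KZ(G-K)$, which is nonzero by (B$_q$) and (Z$_{q-1}$). Otherwise this edge makes $G$ an ear network with $k=1$.

*Proof of (D$_q$).* We may assume that $G$ is connected. If $e$ cuts off a branch, use (2) and (B$_q$). Otherwise give $e$ a variable weight $x$, so that $Z=A+xB$ with $A=Z(G-e)$. This is nonzero for $\operatorname{Re}x>9/20$, by (Z$_q$) if both ends of $e$ are terminals and by (E$_q$) if not. Apply (3). ∎

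**Proof of Theorem 4.** The first claim is Theorem 6 with $y\equiv1/\lambda$ and $\rho=1/|\lambda|$.

The bound on $\arg y_v$ was used only in (B$_q$), and the other three steps need only $|Q|\ge1$. For $\rho=1/2$, inequality (4) gives $|Q|\ge1$ inductively without that bound. This proves the second claim.

It also shows that, for $|\lambda|\ge2$,
$$|\Phi_{G,r}|\ge|\lambda|\prod_i|1+\Phi_{K_i,u_i}|,$$
where the $K_i$ are the components of $G-r$ and $u_i\in K_i$ is a neighbour of $r$. We conclude as for trees [4]. Let $|\lambda|\ge3$ and $x_i=|\Phi_{K_i,u_i}|$. Inductively $x_i\ge3$, so $|\Phi_{G,r}|\ge3\prod(x_i-1)\ge2\sum x_i$. Since $\Phi_G-\Phi_{G,r}=\sum\Phi_{K_i}$, a second induction gives $|\Phi_G-\Phi_{G,r}|<|\Phi_{G,r}|$. ∎

The following variant will control vertices of large degree.

**Proposition 8.** Consider a connected network satisfying (G1), with real activities in $(0,\rho]$. Suppose that all edges incident with nonterminals have weight $1$, except for some *spokes*. Each spoke joins a terminal to a nonterminal and has $\operatorname{Re}w>1/2$, and each nonterminal has at most one spoke. Then $Z\neq0$.

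*Proof.* Repeat the induction for this class, with "weight $1$ and not a spoke" in place of "tame", and $1/2$ in place of $9/20$. The first edge of an ear is not counted as a spoke.

Inequality (3) becomes $|A+B|\ge|A|$, which holds because $\operatorname{Re}\zeta\le1/2$. For a branch, $Q=1+w_eN$ with $N>0$, so $|Q|\ge1$. In (E$_q$), if $u$ has a spoke, choose it as $f$. Then no spoke is ever deleted, and Lemma 7 applies because $\sigma(w)>0$ for $\operatorname{Re}w>1/2$. The rest is unchanged. ∎

## 3. Local convergence

Zero-freeness is a standard route to local convergence when Taylor coefficients are local quantities (see [12]). Here the constant term already counts spanning trees, so we first pass to a forest model.

Given a graph $G$ with terminals $R\ni r$, let $G[m]$ be obtained by adding a *new* edge of weight $m$ from $r$ to every other vertex. Old edges have weight $1$ and all activities equal $y$. Then $Z(G[m])$ counts forests in $G$ that cover $R$ and have one marked vertex in each component not containing $r$. Such a forest has weight $m^{\#\text{marks}}y^{\#\text{uncovered vertices}}$.

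**Lemma 9.** If $R$ meets every component of $G$, $0\le y\le1/4$ and $|\arg m|<\pi/3$, then $Z(G[m])\neq0$.

*Proof.* We allow more general weights. Edges between terminals may have any weights with positive real part. One *exceptional* old edge from a terminal to a nonterminal may have any weight with real part greater than $1/2$. We use induction on the number of nonterminals, starting from (Z$_0$).

Write $H=G[m]$. Choose an old edge $e$ from a terminal to a nonterminal $u$, taking the exceptional edge if there is one. By induction $Z(H^u)\ne0$.

In $H^u$, delete the other old edges at $u$ one at a time. An old component without terminals that splits off is attached to the rest only through $r$. It contributes a common factor to all later partition functions, so we discard it. By induction, the remaining partition function is nonzero whenever the weight of the next edge has real part greater than $1/2$. So no deletion increases $|Z|$.

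Finally delete the new edge at $u$. As a function of its weight, the partition function $A+xB$ is nonzero for $\operatorname{Re}x>0$. Hence $|A+mB|\ge|A|\cos(\arg m)\ge|A|/2$.

Only $e$ now remains at $u$, so $|Z(H^u)|\ge\frac12|w_e||Z(H-u)|$. Since $\frac12|w_e|>y$, equation (1) gives $Z(H)\ne0$. ∎

**Lemma 10.** Let $(G_n,R_n)$ converge locally as graphs with a distinguished vertex set, with $|G_n|\to\infty$ and degrees at most $\Delta$. Suppose that $R_n$ meets every component. For $0\le y\le1/4$, the functions $|G_n|^{-1}\log Z(G_n[m])$ converge on $m>0$. The limit is analytic and is determined by the local limit.

*Proof.* Put $x=1/m$ and $P_n(x)=m^{1-|G_n|}Z(G_n[m])$. This is a sum over families of vertex-disjoint *polymers*. A polymer is either an uncovered nonterminal, of weight $yx$, or a subtree $C$ with $|C|\ge2$. Such a subtree has weight $|C|x^{|C|-1}$, or $x^{|C|-1}$ if it contains $r$.

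At most $(e\Delta)^k$ subtrees of order $k$ contain a given vertex. So for $|x|\le c(\Delta)$, every vertex $v$ satisfies
$$\sum_{C\ni v}|\mathrm{weight}(C)|\,e^{2|C|}\le1.$$
By the Kotecký–Preiss theorem [16], $\log P_n$ is then given by the cluster expansion, and $|\log P_n|\le|G_n|$. Moreover, the contribution of large clusters through a given vertex decays exponentially in their size.

The coefficient of $x^k$ involves only connected clusters on at most $2k$ vertices. After division by $|G_n|$, it therefore converges. Hence $P_n^{1/|G_n|}$ converges for small $x>0$.

By Lemma 9, these functions extend analytically to $|\arg x|<\pi/3$. They are locally uniformly bounded there, and are at least $1$ for $x>0$. Vitali's theorem completes the proof. ∎

**Proof of Theorem 1.** Let $G$ be a member of the sequence, with $N$ vertices and average degree at most $d$. Fix a root $r$, and let $Z(y)=y^N\Phi_{G,r}(1/y)$.

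Obtain $G'$ by deleting all edges incident with vertices of degree greater than $\Delta$. Let $R$ consist of $r$ and the ends of the deleted edges. Then $R$ meets every component of $G'$. We claim that, for $0<m,y\le1$,
$$\frac{m^{|R|}}{\prod_{v\in R}(1+\deg_G v)}\,Z(y)\ \le\ Z(G'[m])\ \le\ (1+m^{1/3})^{2N}Z(y).\tag{6}$$

For the lower bound, take a subtree $T\ni r$ of $G$. Remove its deleted edges, and add the missing terminals as singletons. Every component of the resulting forest contains a terminal, so at most $|R|$ marks are needed. The tree $T$ is determined by this forest and the set of removed edges. That set is a forest on $R$, so there are at most $\prod_{v\in R}(1+\deg_G v)$ choices for it.

For the upper bound, fix a spanning tree $T_0$ of $G$. Given a forest with $k$ marks, repeatedly join two components by a path of $T_0$ whose interior avoids the current forest. After $k$ steps we have a subtree $T$, and no vertex has become uncovered.

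The set of added edges has at most $2k$ vertices of odd degree. Being a subset of $E(T_0)$, it is determined by these vertices. So the forest is determined by $T$, its marks and the odd vertices. The upper bound follows from
$$\sum_k\sum_{j\le2k}\binom Nk\binom Njm^k\le\sum_{k,j}\binom Nk\binom Njm^{(k+j)/3}.$$

For fixed $\Delta$, the pairs $(G',R)$ converge locally. Also $|R|/N$ tends to a number $\delta_\Delta$, and $\delta_\Delta\to0$ as $\Delta\to\infty$ because the limit graph is locally finite. By concavity,
$$\sum_{v\in R}\log(1+\deg_G v)\le|R|\log(1+dN/|R|).$$
Apply Lemma 10 in (6), then let $\Delta\to\infty$, and then $m\to0$. This shows that $Z(y)^{1/N}$ converges for $0<y\le1/4$, to a value determined by the local limit.

By Theorem 4, $Z^{1/N}$ extends analytically to the simply connected domain
$$\{y:\ 0<|y|<1,\ |\arg y|<(1-|y|)/5\}.$$
It is bounded there, since $Z(1)\le\prod_v(1+\deg v)\le(1+d)^N$, and it is at least $1$ on $(0,1)$. By Vitali's theorem, $N^{-1}\log Z$ converges on $(0,1)$ to an analytic function. Convergence at $y=1$ follows from
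$$0\le\log Z(1)-\log Z(y)\le N\log(1/y).$$

To remove the root, we use *path extension*. To a subtree missing a vertex $v$, attach a fixed shortest path to $v$. Then $v$ is a leaf of the new subtree, and the old subtree is determined by the new one and the length of the path. Taking $v=r$ gives $\Phi_{G,r}\le\Phi_G\le N\Phi_{G,r}$ for $\lambda\ge1$.

Finally, $N^{-1}\log\Phi_G(e^s)$ is convex in $s$, and its derivative is the expected proportion of vertices in the subtree. These derivatives converge wherever the limit is differentiable. ∎

**Proof of Corollary 5.** Fix $0<y\le1/4$, and let $g(m)$ be the limit in Lemma 10 with $R=\{r\}$. Then $mg'(m)$ is the limiting proportion of marked vertices. For large $m$, the cluster expansion shows that this is the limiting probability that the centre of a large ball in the $d$-regular tree is marked.

For a rooted tree, consider three states of its top vertex: uncovered, in a marked component, or in a component still awaiting a mark. Normalize their weights to $a,b,1$, and put $s=a+b$. Adding a level acts by
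$$(a,b)\mapsto\Bigl(y\bigl(\tfrac s{1+s}\bigr)^{d-1},\ m+\tfrac{(d-1)b}{1+s}\Bigr).$$
For large $m$ this is a contraction of $\{0\le a\le1,\ b\ge m\}$. At its fixed point, the centre is marked with probability $m(1+s)^d/W$, where
$$W=ys^d+m(1+s)^d+db(1+s)^{d-1}.$$

Direct substitution shows that the fixed point satisfies $W=(1+s)^{d-1}(s^2+2b)$. It is also a stationary point in $(a,b)$ of
$$\psi=\log W-\tfrac d2\log(s^2+2b).$$
Hence $d\psi/dm=g'(m)$. Both $\psi$ and $g$ are $\log m+o(1)$ as $m\to\infty$, so $g=\psi$ for large $m$.

The fixed point equations give $a=y(s/(1+s))^{d-1}$ and $m=(s-a)(s-d+2)/(s+1)$. The map $s\mapsto m$ is an analytic bijection $(d-2,\infty)\to(0,\infty)$ with positive derivative. So $g=\psi$ for all $m>0$. Letting $m\to0$ in (6) gives $s\to d-2$ and the stated formula for $\lambda\ge4$. Analyticity and continuity extend it to $\lambda\ge1$. ∎

## 4. A covariance bound

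Let $G$ be a connected simple graph with at most $n$ vertices, where $n\ge2$, and fix a root $r$. Let $\mu=\mu_{G,\lambda}$ be the law on subtrees containing $r$ with $\mu(T)\propto\lambda^{|T|}$. Put
$$X_e=\mathbf 1[e\notin T],\qquad p_e=\mathbb EX_e,\qquad q_e=1-p_e.$$
Below, $C$ denotes absolute constants.

**Proposition 11.** Let $\lambda=e^t>1$ and $\kappa(t)=1+1/t+\sqrt{(\log n)/t}$. For all real $a_e$,
$$\operatorname{Var}\Bigl(\sum_e a_eX_e\Bigr)\le C\kappa(t)\sum_e a_e^2p_e .$$

The idea of deriving such bounds from zero-freeness comes from [1, 10].

*Proof.* Put $M=1/(1-1/\lambda)\le1+1/t$. Path extension gives, for $v\neq r$,
$$\mathbb P(v\notin T)\le\min\{M-1,n\}\ \mathbb P(\deg_Tv=1).\tag{7}$$
In particular $\mathbb P(v\in T)\ge1/M$.

We use a consequence of the Schwarz lemma. If $\varphi$ is analytic on $|z|<\eta$, omits $(-\infty,0]$ and has $\varphi(0)>0$, then $|\varphi'(0)|\le4\varphi(0)/\eta$.

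Suppose that connected good networks $G_z$, $|z|<\eta$, give each $T$ a weight proportional to $\nu(T)e^{zh(T)}$, where $\nu$ is a probability measure. Multiplying an activity by a number in $(0,1]$ preserves goodness. So by (1) and Theorem 6, $Z(G_z)/Z(G_z^v)$ omits $(-\infty,0]$. Therefore
$$\bigl|\mathbb E_\nu h-\mathbb E_\nu[h\mid v\in T]\bigr|\le4/\eta.\tag{8}$$

It suffices to treat vectors $a$ supported on bridges and on non-bridges separately.

**Step 1: bridges.** For a bridge $e$, let $S_e$ be the set of vertices it separates from $r$, and let $v_e$ be its end outside $S_e$. Two such sets are disjoint or nested.

Let $h=\sum_{v\notin S_e}s_v\mathbf 1[v\notin T]$ with $s_v\in[-1,1]$. The activities $\lambda^{-1}e^{zs_v}$, with $s_v=0$ on $S_e$, give good networks for $\rho=\lambda^{-1/2}$ and $|z|<1/(10M)$.

Conditioned on $e\notin T$, the law of $T$ is $\mu_{G-S_e,\lambda}$. Conditioned on $v_e\in T$, the law of $h$ is the same in $G$ and in $G-S_e$. Applying (8) in both graphs gives $|\operatorname{Cov}(X_e,h)|\le80Mp_e$. For a bridge $f$, the variable $X_f$ indicates the absence of its end in $S_f$. Choosing signs, we obtain
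$$\sum_{f:\,S_f\cap S_e=\emptyset}|\operatorname{Cov}(X_e,X_f)|\le80Mp_e.$$
So disjoint pairs contribute at most $80M\sum a_e^2p_e$ to the variance.

Now let $S_f\subseteq S_e$ and $s=|S_e\setminus S_f|$. A subtree containing $v_e$ but not $e$ can be extended by $j$ vertices of $S_e\setminus S_f$, for each $0\le j\le s$. By (7) in $G-S_e$,
$$p_f\ge p_eM^{-1}(1+\lambda+\dots+\lambda^s)\ge p_e(\lambda^s-1).$$
Also $p_f\ge p_e$. Hence
$$0\le\operatorname{Cov}(X_e,X_f)\le p_e\le\sqrt2\,\lambda^{-s/2}\sqrt{p_ep_f}.$$

For fixed $f$, different $e$ give different $s$. For fixed $e$, at most $j+1$ bridges $f$ have $s\le j$. Indeed, choose one with $S_f$ minimal; the others have distinct far ends in $S_e\setminus S_f$.

So the symmetric matrix with entries $\sqrt2\lambda^{-s/2}$ on nested pairs has row sums at most $2\sqrt2/(1-\lambda^{-1/2})\le6M$. These pairs contribute at most $6M\sum a_e^2p_e$.

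**Step 2: vertices of large expected degree.** Put $L=100\log n$. Let $R$ consist of $r$ and all vertices $u$ with $\sum_{e\ni u}q_e>L$. We show that
$$\mathbb P(R\not\subseteq T)\le n^{-10}.\tag{9}$$

For $u\in R\setminus\{r\}$, put $P(x)=\mathbb E[x^{\deg_Tu}\mid u\in T]$. Apply Proposition 8 with terminals $r,u$ and weight $x$ on the edges at $u$. Since $G$ is simple, it shows that every zero $\zeta$ of $P$ has $\operatorname{Re}\zeta\le1/2$.

For $x\in[3/4,1]$ we therefore have $\operatorname{Re}\frac1{x-\zeta}\ge\frac12\operatorname{Re}\frac1{1-\zeta}$. Summing over the zeros gives $P'(x)/P(x)\ge P'(1)/2\ge L/2$. Thus $P(3/4)\le e^{-L/8}$, and (7) gives $\mathbb P(u\notin T)\le\frac43ne^{-L/8}$. A union bound proves (9).

**Step 3: non-bridges.** Let $\nu=\mu(\cdot\mid R\subseteq T)$, and put
$$\eta=\tfrac1{20}\min\{1,t,\sqrt{t/L}\}.$$
For $s_f\in[-1,1]$, consider the network $G_z$ with terminals $R$, weights $w_f=e^{\eta+zs_fq_f}$ and activities $e^{\eta-t}$. At a nonterminal $v$ we have $\sum_{f\ni v}\theta_f^2\le\eta^2L\le t/400$ for $|z|<\eta$. It follows that $G_z$ is good with $\rho=e^{-t/2}$. It corresponds to $\nu$ and $h=\sum_fs_fq_f\mathbf 1[f\in T]$.

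Let $e=uv$ be a non-bridge. Make $u$ and $v$ terminals, and write the resulting partition function as $A+w_eB$. By Theorem 6, $A\neq0$, and $A+xB\ne0$ for $\operatorname{Re}x>0$. Thus $\operatorname{Re}(B/A)\ge0$. The inequality is strict by the minimum principle, because $B/A>0$ at $z=0$. Hence
$$\bigl|\mathbb E_\nu[h\mid e\in T]-\mathbb E_\nu[h\mid e\notin T,\ u,v\in T]\bigr|\le1+4/\eta.$$
Two applications of (8) in the connected network $G_z-e$ remove the conditioning on $u$ and $v$, at a cost of $8/\eta$. Choosing signs and using $\nu\le2\mu$, we get
$$\sum_f|\operatorname{Cov}_\nu(X_e,X_f)|\,q_f\le52\,p_eq_e/\eta.$$

Let $Y=\sum a_eX_e$ be supported on non-bridges. Since $2|a_ea_f|\le a_e^2q_f/q_e+a_f^2q_e/q_f$,
$$\operatorname{Var}_\nu Y\le52\eta^{-1}\sum a_e^2p_e.$$
By (9), $\operatorname{Var}_\mu Y\le\operatorname{Var}_\nu Y+n^{-8}\sum a_e^2$.

It remains to show that $p_e\ge1/(1+n^2)$ for a non-bridge $e$. Fix a path in $G-e$ between the ends of $e$. If $e\in T$, some subpath joins the two components of $T-e$ and has no interior vertex in $T$. Replacing $e$ by this subpath does not decrease the weight, and this map is at most $n^2$-to-one. So $q_e\le n^2p_e$.

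Since $1/\eta\le C\kappa(t)$, the proof is complete. ∎

## 5. Rapid mixing

Write $T\sim T'$ if the edge sets of two subtrees containing $r$ have symmetric difference of size one or two. Summing over unordered pairs, define
$$\mathcal E_\mu(g)=\sum_{T\sim T'}\min\{\mu(T),\mu(T')\}\,\bigl(g(T)-g(T')\bigr)^2 .$$

**Theorem 12.** For all $\lambda\ge1$ and all real functions $g$, we have $\operatorname{Var}_\mu g\le n^C\mathcal E_\mu(g)$.

*Proof.* **Case $\lambda\ge2n$.** For a nonspanning $T$, let $T^+$ be obtained by adding the first edge leaving $T$, in a fixed order. Iterating leads to a spanning tree $T^*$. The map $T\mapsto T^+$ is at most $n$-to-one and multiplies the weight by $\lambda$. So the subtrees whose orbit passes through a given $U$ have total mass at most $2\mu(U)$. By Cauchy–Schwarz,
$$\mathbb E\bigl(g(T)-g(T^*)\bigr)^2\le2n\,\mathcal E_\mu(g).$$

The basis-exchange walk of a matroid of rank $k$ deletes a uniform element and then chooses a uniform completion. It has spectral gap at least $1/k$ [2], and its transition probabilities between distinct bases are at most $1/k$. So if $c$ is the average of $g$ over spanning trees, then
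$$\mathbb E\bigl(g(T^*)-c\bigr)^2\le2\sum_{U\text{ spanning}}\mu(U)\bigl(g(U)-c\bigr)^2\le2\,\mathcal E_\mu(g).$$
Thus $\operatorname{Var}_\mu g\le(4n+4)\mathcal E_\mu(g)$. The argument also shows that $T$ is spanning with probability at least $1/2$.

**Case $e^{1/n}\le\lambda<2n$.** We use the localization process of the field dynamics [7, 8]. As in [6], a singularity of order $1/t$ costs only a polynomial factor.

Put $t_0=\log\lambda$ and $t_1=\log2n$. Sample $T\sim\mu$. Starting at time $t_0$, reveal each edge outside $T$ independently at rate $1$. Let $D_t$ be the set revealed by time $t$. By Bayes' rule, the conditional law of $T$ at time $t$ is $\mu_t=\mu_{G_t,e^t}$, where $G_t$ is the component of $r$ in $G-D_t$.

Given the past, an unrevealed edge $e$ is revealed at rate $p_e(t)=\mathbb E_{\mu_t}X_e$. The martingale $\mathbb E_{\mu_t}g$ then jumps by $\operatorname{Cov}_{\mu_t}(g,X_e)/p_e(t)$, and it is smooth between jumps. So $V(t)=\mathbb E\operatorname{Var}_{\mu_t}g$ satisfies
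$$V'(t)=-\mathbb E\sum_{e\in E(G_t)}\frac{\operatorname{Cov}_{\mu_t}(g,X_e)^2}{p_e(t)}\ \ge\ -C\kappa(t)V(t).$$
The inequality follows from Cauchy–Schwarz and Proposition 11, with $a_e=\operatorname{Cov}_{\mu_t}(g,X_e)/p_e(t)$.

Since $\int_{1/n}^{\log2n}\kappa(t)\,dt=O(\log n)$, the first case gives
$$\operatorname{Var}_\mu g\le n^CV(t_1)\le n^C(4n+4)\,\mathbb E\,\mathcal E_{\mu_{t_1}}(g)\le n^C(4n+4)\,\mathcal E_\mu(g).$$
The last step uses $\mathbb E\mu_{t_1}=\mu$ and the concavity of the minimum.

**Case $1\le\lambda<e^{1/n}$.** The measures $\mu_{G,\lambda}$ and $\mu_{G,e^{1/n}}$ agree pointwise within a factor $e$, so the previous case applies. ∎

**Proof of Theorem 2.** Consider the following lazy Metropolis chain. Choose edges $e,f$ independently and uniformly, and propose $E(T)\triangle\{e,f\}$. If this is the edge set of a subtree $T'\ni r$, accept with probability $\frac12\min\{1,\lambda^{|T'|-|T|}\}$.

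By Theorem 12, the spectral gap is at least $n^{-C}$. Every state has probability at least $(n\lambda)^{-n}$. So the chain mixes to accuracy $\delta$ in $n^C\log(n\lambda/\delta)$ steps.

Let $Z(y)=y^{|G|}\Phi_{G,r}(1/y)$ and $y_0=\min\{1/\lambda,1/(2n)\}$. Then $Z(y_0)$ is the number of spanning trees divided by the probability that $T$ is spanning. The former is a determinant, and the latter is at least $1/2$, so sampling estimates $Z(y_0)$.

Now increase $y$ to $1/\lambda$ in $O(n\log n)$ steps, each of ratio $y'/y\le1+1/n$. The quotient $Z(y')/Z(y)$ is the mean of $(y'/y)^{|G|-|T|}\in[1,e]$ under $\mu_{G,1/y}$. Polynomially many samples estimate all these means to the required relative accuracy. This gives an FPRAS for $\Phi_{G,r}(\lambda)$.

Finally, order the vertices $v_1,\dots,v_n$ of an arbitrary graph. Then $\Phi_G=\sum_i\Phi_{G_i,v_i}$, where $G_i$ is the component of $v_i$ in $G-\{v_1,\dots,v_{i-1}\}$. Estimate each term. To sample, choose $i$ in proportion to these estimates and run the chain on $G_i$. ∎

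## 6. Below the threshold

**Proof of Theorem 3.** We adapt the standard reduction from vertex cover to Steiner tree. Let $H$ be a connected graph with at least one edge and vertex cover number $\tau$.

Form a graph $B$ from a copy of $H$ with vertices $v'$, a vertex $t_e$ for each edge $e$ of $H$, and the vertices $v\in V(H)$. Join each $v$ to $v'$ and to every $t_e$ with $e\ni v$. Let $R$ consist of all $v'$ and all $t_e$. The smallest subtree of $B$ containing $R$ has $|R|+\tau-1$ edges.

Obtain $G$ by replacing each edge of $B$ with a path of length $\ell$ and attaching $k$ leaves to each vertex of $R$. Here $k$ is the least integer with $(1+\lambda)^k\lambda^{2\ell}\ge1$.

A subtree of $G$ that meets $V(B)$ determines a subtree $S$ of $B$, consisting of the vertices of $B$ and the whole paths that it contains. Put
$$W(S)=\lambda^{1+\ell|E(S)|}(1+\lambda)^{k|V(S)\cap R|}.$$
The subtrees giving $S$ have total weight between $W(S)$ and $W(S)(1-\lambda)^{-2|E(B)|}$.

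If $S$ misses a vertex of $R$, then some missing vertex of $R$ is within distance $2$ of $S$. Adding a shortest path to it does not decrease $W$. So the maximum of $W$ is attained by a smallest subtree containing $R$, and this maximum is at least $\lambda$. Subtrees missing $V(B)$ have total weight $O_\lambda(|G|)$. As $B$ has $e^{O(|E(H)|)}$ subtrees,
$$\log\Phi_G(\lambda)=k|R|\log(1+\lambda)-\ell\,(|R|+\tau-1)\log(1/\lambda)+O_\lambda\bigl(|E(H)|+\log\ell\bigr).\tag{10}$$
If $\ell$ is a sufficiently large constant multiple of $|E(H)|$, then a $2$-approximation of $\Phi_G(\lambda)$ determines $\tau$. Computing $\tau$ is NP-hard [9].

For the failure of convergence, take connected cubic graphs with girth tending to infinity and independence ratio at most $0.47$ [3]. They have $\tau\ge0.53|H|$. Their bipartite double covers are connected and cubic, have girth tending to infinity, and have $\tau=|H|/2$.

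Alternate between the two families, with $\ell$ fixed. The resulting graphs $G$ have bounded degree and converge locally, and $|G|/|H|$ is constant. For large enough $\ell$, equation (10) shows that $|G|^{-1}\log\Phi_G(\lambda)$ does not converge. ∎
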